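\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\m}{\mathfrak m}
\newcommand{\E}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\sint}[1]{\int^{S}_{#1}}
\newcommand{\NTC}{N^{1,p}_{TC}}
\newcommand{\Nhat}{\mathcal N^{1,p}_{\widehat{TC}}}

\title[Isometric characterizations of Haj{\l}asz--Sobolev spaces]{Isometric Characterizations of Haj{\l}asz--Sobolev Spaces without Doubling}
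\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the three Sobolev spaces that G\'orka and Kurowski defined by means of curves with jumps. We prove that the two Newtonian spaces are isometric to the Haj{\l}asz--Sobolev space for every Borel measure on every metric space and every $p\in(0,\infty]$. On separable spaces we characterize the measures for which the same is true of the Ambrosio--Gigli--Savar\'e-like space. They include all $\sigma$-finite measures, so doubling is not needed. Without separability, the corresponding statement for $\sigma$-finite measures is independent of ZFC, relative to a strong cardinal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Sobolev function on a metric measure space $(X,d,\m)$ can be defined by controlling its increments either between pairs of points or along curves. The first approach is due to Haj{\l}asz \cite{H}: a function $f\in L^p(\m)$ belongs to $M^{1,p}(X)$ if
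\begin{equation}\label{eq:hajlasz}
 |f(x)-f(y)|\le (h(x)+h(y))\,d(x,y)
\end{equation}
for some $h\in L^p(\m)$ and all $x,y$ outside a null set. The second approach leads to the Newtonian space of Shanmugalingam \cite{Sh}, based on the modulus of curve families, and to the space of Ambrosio, Gigli and Savar\'e \cite{AGS}, based on test plans. In general the two approaches give different spaces, since $X$ may have few continuous curves.

G\'orka and Kurowski \cite{GK} observed that the difference disappears once curves are allowed to jump and the integral along a curve is symmetrized. A jump from $x$ to $y$ then contributes
\[
 \frac{g(x)+g(y)}2\,d(x,y)
\]
to the integral of $g$. In this way they defined two Newtonian spaces, $\NTC(X)$ and $\Nhat(X)$, and an Ambrosio--Gigli--Savar\'e-like space $G^{1,p}(X)$. Their main theorem \cite[Section 7]{GK} concerns $p\in[1,\infty)$. It says that both Newtonian spaces are isomorphic to $M^{1,p}(X)$ if $\m$ is $\sigma$-finite and Borel regular, and that so is $G^{1,p}(X)$ if $\m$ is also doubling. The ratio of the gradient seminorms is shown to lie between $2$ and $76$.

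Our main result, Theorem \ref{thm:main}, holds for all $p\in(0,\infty]$ and improves that theorem as follows.
\begin{itemize}
\item The two Newtonian spaces coincide with $M^{1,p}(X)$ for \emph{every} Borel measure, and the ratio of the seminorms is \emph{exactly} $2$.
\item The same is true of $G^{1,p}(X)$ for every $\sigma$-finite measure on a separable space, and more generally for every measure that we call \emph{testable}. On separable spaces, testability is also necessary for the isometric identification to hold for all $p$.
\item It is natural to ask whether $\sigma$-finiteness and Borel regularity give $G^{1,p}(X)=M^{1,p}(X)$ on every metric space. This is true if there are no real-valued measurable cardinals. It is false in the canonical inner model with a strong cardinal, even for a probability measure on a complete space.
\end{itemize}

For continuous curves, the passage from \eqref{eq:hajlasz} to an upper gradient has been studied by many authors; see \cite{Sh}, \cite{JSYY} for the factor $4$, \cite[Lemma 9.2.5]{HKST} for the factor $3$, and the account in \cite[Section 4]{Ma}, which also reports the optimality of the factor $2$. Caputo and Cavallucci \cite[Proposition 4.4]{CC} obtain the factor $2$ along continuous curves at whose endpoints the gradient is finite. Their sums along chains are symmetrized integrals along step curves. We need this sharp estimate along all curves with jumps, whatever the values of the gradient at the endpoints. Like \cite{JSYY,GK}, we approximate by Lipschitz extensions, and we take from \cite{GK} the idea of testing with single jumps. Two further ingredients remove the assumptions on $\m$. A lower semicontinuous envelope of the gradient replaces Borel regularity and $\sigma$-finiteness, and the support of $\m$ on the graph of $(f,g)$ replaces the Lebesgue differentiation theorem.

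The paper is organized as follows. Section \ref{sec:prelim} recalls the definitions. In Section \ref{sec:arc} we parametrize a curve with jumps by arc length, and in Section \ref{sec:pointwise} we prove the sharp pointwise theorem, which involves no measure. Sections \ref{sec:newton} and \ref{sec:AGS} compare $M^{1,p}(X)$ with the Newtonian spaces and with $G^{1,p}(X)$, respectively. Section \ref{sec:nonsep} contains the non-separable counterexample. The results are collected in Section \ref{sec:comparison}.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Notation.}
Throughout, $(X,d)$ is a metric space and $p\in(0,\infty]$. A \emph{Borel measure} $\m$ is a measure on a $\sigma$-algebra containing the Borel subsets of $X$; no regularity or finiteness is assumed. We write $\|\cdot\|_p$ for the (quasi-)norm of $L^p(\m)$ and $\lambda$ for the Lebesgue measure. We put $\N=\{1,2,\dots\}$ and $0\cdot\infty=0$. Gradients take values in $[0,\infty]$, while the functions whose gradients we consider are real-valued.

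\subsection{Test curves}
A \emph{test curve} is a map $\gamma\colon[0,1]\to X$ of finite variation $V(\gamma)$ that is right-continuous on $[0,1)$, has left limits $\gamma(t^-)\in X$ on $(0,1]$, and is left-continuous at $1$. We put $\gamma(0^-)=\gamma(0)$. The set $TC$ of test curves carries the metric
\[
 d_{TC}(\gamma,\gamma')=\int_0^1\min\{1,d(\gamma(t),\gamma'(t))\}\dd t,
\]
and $TC^+=\{\gamma\in TC: V(\gamma)>0\}$. Let $V_\gamma(t)$ be the variation of $\gamma$ on $[0,t]$, with $V_\gamma(0^-)=0$. The reversal of $\gamma$ is $\overleftarrow\gamma(t)=\gamma((1-t)^-)$. We use the following facts from \cite[Sections 3 and 4]{GK}.
\begin{itemize}
\item[(F1)] Test curves are Borel maps. The function $V_\gamma$ is non-decreasing and right-continuous. Moreover, $d(\gamma(r),\gamma(t))\le V_\gamma(t)-V_\gamma(r)$ for $r\le t$, and $V_\gamma(t)-V_\gamma(t^-)=d(\gamma(t^-),\gamma(t))$.
\item[(F2)] Reversal is an involution of $TC$, and $V_{\overleftarrow\gamma}(t)=V(\gamma)-V_\gamma((1-t)^-)$.
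\item[(F3)] The following functions of $\gamma$ are Borel on $TC$: the variation $V(\gamma)$; the value $\Phi(\gamma(s),\gamma(t))$, for $s,t\in[0,1]$ and Borel $\Phi\colon X^2\to\R$; and the integral $\sint\gamma g$ defined below.
\end{itemize}
Let $\mu_\gamma$ be the measure on $[0,1]$ with $\mu_\gamma([0,t])=V_\gamma(t)$. The \emph{symmetrized integral} of a Borel function $g\colon X\to[0,\infty]$ is
\[
 \sint\gamma g=\frac12\Big(\int g\circ\gamma\dd\mu_\gamma+\int g\circ\overleftarrow\gamma\dd\mu_{\overleftarrow\gamma}\Big).
\]
By (F2), $\mu_{\overleftarrow\gamma}$ is the image of $\mu_\gamma$ under $t\mapsto1-t$. Hence
\begin{equation}\label{eq:sym}
 \sint\gamma g=\int_{[0,1]}\frac{g(\gamma(t^-))+g(\gamma(t))}2\dd\mu_\gamma(t).
\end{equation}
In particular, if $\gamma_x^y$ is the curve equal to $x$ on $[0,1/2)$ and to $y$ on $[1/2,1]$, then
\begin{equation}\label{eq:jump}
 \sint{\gamma_x^y}g=\frac{g(x)+g(y)}2\,d(x,y).
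\end{equation}

\subsection{Function spaces}
A family $\Gamma\subseteq TC^+$ is \emph{$p$-negligible} if there is a Borel function $\rho\ge0$ with $\|\rho\|_p<\infty$ and $\sint\gamma\rho=\infty$ for all $\gamma\in\Gamma$. A \emph{test measure} is a Borel measure on $TC$ concentrated on $TC^+$. A family of test measures is \emph{$p$-negligible} if there is a Borel function $\rho\ge0$ with $\|\rho\|_p<\infty$ and $\int\sint\gamma\rho\dd\mu(\gamma)=\infty$ for all its members $\mu$. For $p<\infty$ these conditions say that the corresponding $p$-modulus of \cite{GK} vanishes. Indeed, in one direction we divide $\rho$ by $n$, and in the other we add up admissible functions $\rho_n$ with $\|\rho_n\|_p\le2^{-n}$.

Let $e_t(\gamma)=\gamma(t)$. A test measure $\mu$ is \emph{$\m$-admissible} if it is a probability measure, $\int V\dd\mu<\infty$, and for some constant $C$ we have $(e_t)_\#\mu\le C\m$ on Borel sets for all $t\in[0,1]$.

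\begin{definition}[Gradients]
Let $f\colon X\to\R$. A measurable function $h\ge0$ is a \emph{Haj{\l}asz gradient} of $f$ if \eqref{eq:hajlasz} holds for all $x,y$ outside a null set. A Borel function $g\ge0$ is an \emph{upper $S$-gradient} of $f$ if
\begin{equation}\label{eq:ug}
 |f(\gamma(1))-f(\gamma(0))|\le\sint\gamma g
\end{equation}
for all $\gamma\in TC^+$. It is a \emph{$p$-weak upper $S$-gradient} if \eqref{eq:ug} holds outside a $p$-negligible family. For Borel $f$, consider also the inequality
\begin{equation}\label{eq:plan}
 \int|f(\gamma(1))-f(\gamma(0))|\dd\mu(\gamma)\le\int\sint\gamma g\dd\mu(\gamma).
\end{equation}
We call $g$ a \emph{generalized $p$-weak upper $S$-gradient} if \eqref{eq:plan} holds outside a $p$-negligible family of test measures, and an \emph{$\m$-upper $S$-gradient} if it holds for all $\m$-admissible $\mu$.
\end{definition}

\begin{definition}[Sobolev spaces]
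Let $\E_M(f)$, $\E_N(f)$, $\E_{\widehat N}(f)$ and $\E_G(f)$ be the infima of the $L^p$ norms of the Haj{\l}asz gradients, the $p$-weak, the generalized $p$-weak and the $\m$-upper $S$-gradients of $f$, respectively. The corresponding spaces
\[
 M^{1,p}(X),\qquad\NTC(X),\qquad\Nhat(X),\qquad G^{1,p}(X)
\]
consist of the functions for which $\|f\|_p+\E(f)$ is finite, modulo those for which it vanishes. The functions are measurable in the first two cases and Borel in the last two.
\end{definition}

For $p\in[1,\infty)$ these are the definitions of \cite{GK}.

\section{Arc-length parametrization of test curves}\label{sec:arc}

Fix $\gamma\in TC^+$ and put $L=V(\gamma)$. Let $T$ be the countable set of discontinuities of $\gamma$, and for $t\in T$ let
\[
 J_t=(a_t,b_t)=(V_\gamma(t^-),V_\gamma(t)).
\]
The set $K=[0,L]\setminus\bigcup_{t\in T}J_t$ is compact. It may well have measure zero.

\begin{lemma}\label{lem:arc}
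The intervals $J_t$ are the components of $[0,L]\setminus K$. There is a $1$-Lipschitz map $c\colon K\to X$ such that $c(0)=\gamma(0)$, $c(L)=\gamma(1)$, and for every Borel $g\colon X\to[0,\infty]$
\begin{equation}\label{eq:arc}
 \sint\gamma g=\int_Kg\circ c\dd\lambda+\sum_{t\in T}\frac{g(c(a_t))+g(c(b_t))}2\,(b_t-a_t).
\end{equation}
\end{lemma}

\begin{proof}
Since $V_\gamma$ is monotone, the intervals $J_t$ are disjoint and contain none of the numbers $V_\gamma(r)$, $V_\gamma(r^-)$. This gives the first claim. For $s\in[0,L]$ let $\tau(s)=\min\{t:V_\gamma(t)\ge s\}$. Then
\[
 V_\gamma(\tau(s)^-)\le s\le V_\gamma(\tau(s)),
\]
so $K$ consists exactly of the numbers $V_\gamma(r)$ and $V_\gamma(r^-)$, $r\in[0,1]$. Put
\[
 c(V_\gamma(r))=\gamma(r),\qquad c(V_\gamma(r^-))=\gamma(r^-).
\]
The inequality in (F1) passes to left limits, so $c$ is well defined and $1$-Lipschitz.

We have $\tau(s)\le t$ if and only if $s\le V_\gamma(t)$. Hence $\tau_\#\lambda=\mu_\gamma$, and \eqref{eq:sym} becomes
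\[
 \sint\gamma g=\int_0^L\frac{g(\gamma(\tau(s)^-))+g(\gamma(\tau(s)))}2\dd s.
\]
If $s\in J_t$, then $\tau(s)=t$ and the integrand equals $\frac12(g(c(a_t))+g(c(b_t)))$. If $s\in K$ is not one of the countably many points $a_t,b_t$, then $\tau(s)\notin T$ and the integrand equals $g(c(s))$. This proves \eqref{eq:arc}.
\end{proof}

\section{Haj{\l}asz gradients vs upper $S$-gradients}\label{sec:pointwise}

In this section there is no measure on $X$. We study the inequality
\begin{equation}\label{eq:pair}
 |f(x)-f(y)|\le\frac{g(x)+g(y)}2\,d(x,y),
\end{equation}
which by \eqref{eq:jump} is \eqref{eq:ug} for a single jump.

\begin{theorem}\label{thm:pointwise}
Let $E\subseteq X$ be any set, and let $f\colon E\to\R$ and $g\colon E\to[0,\infty)$ be any functions that satisfy \eqref{eq:pair} for all $x,y\in E$. Then there are a Borel function $\tilde f\colon X\to\R$ and a lower semicontinuous upper $S$-gradient $\tilde g$ of $\tilde f$ such that
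\[
 \tilde f=f\quad\text{and}\quad\tilde g\le g\qquad\text{on }E.
\]
\end{theorem}

We begin with bounded gradients.

\begin{lemma}\label{lem:bounded}
Let $f\colon X\to\R$ and a bounded Borel function $g\ge0$ satisfy \eqref{eq:pair} on $X$. Let $\gamma\in TC^+$, and let $K$ and $c$ be as in Lemma \ref{lem:arc}. Then
\[
 |f(c(r))-f(c(s))|\le\sint\gamma g\qquad\text{for all }r,s\in K.
\]
\end{lemma}

\begin{proof}
The functions $u=f\circ c$ and $h=g\circ c$ satisfy
\[
 |u(r)-u(s)|\le\frac{h(r)+h(s)}2\,|r-s|\qquad\text{for }r,s\in K.
\]
Extend $u$ affinely to each $J_t$. The extension is Lipschitz on $[0,L]$, and $|u'|\le\frac12(h(a_t)+h(b_t))$ on $J_t$.

For a rational number $q\ge0$, the function $u$ is $q$-Lipschitz on $K_q=\{s\in K:h(s)\le q\}$. Thus $|u'|\le q$ at every non-isolated point of $K_q$ at which $u$ is differentiable. Since $K_q$ has only countably many isolated points, $|u'|\le q$ almost everywhere on $K_q$. Letting $q$ vary, we get $|u'|\le h$ almost everywhere on $K$. By \eqref{eq:arc},
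\[
 |u(r)-u(s)|\le\int_0^L|u'|\dd\lambda\le\sint\gamma g.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pointwise}]
We may assume that $E\ne\emptyset$.

\textbf{Step 1.} \emph{The envelope.} With $\inf\emptyset=\infty$, define
\[
 \tilde g(x)=\sup_{r>0}\ \inf\{g(z):z\in E\cap B(x,r)\},\qquad x\in X.
\]
This function is lower semicontinuous, and $\tilde g\le g$ on $E$. Let $F=\{\tilde g<\infty\}$. For each $x\in F$ choose $x_n\in E$ with $x_n\to x$ and $g(x_n)\to\tilde g(x)$. By \eqref{eq:pair}, $(f(x_n))_n$ is a Cauchy sequence; call its limit $f_0(x)$. If $x\in E$, then \eqref{eq:pair} for $x_n$ and $x$ gives $f_0(x)=f(x)$. Passing to the limit in \eqref{eq:pair} for $x_n$ and $y_n$, we see that the pair $(f_0,\tilde g)$ satisfies \eqref{eq:pair} on $F$.

\textbf{Step 2.} \emph{The extension.} For all large $k\in\N$ the set $F_k=\{\tilde g\le k\}$ is non-empty, and $f_0$ is $k$-Lipschitz on it. Let $f_k\colon X\to\R$ be a $k$-Lipschitz extension of $f_0|_{F_k}$, given by McShane's lemma. Put $g_k=\tilde g$ on $F_k$ and $g_k=2k$ elsewhere.

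The pair $(f_k,g_k)$ satisfies \eqref{eq:pair} on all of $X$, because $\frac12(g_k(x)+g_k(y))\ge k$ as soon as one of the points lies outside $F_k$. Moreover, $g_k\le2\tilde g$. For each $x\in F$ we have $f_k(x)=f_0(x)$ and $g_k(x)=\tilde g(x)$ for all large $k$. Define $\tilde f=\liminf_kf_k$ wherever this is finite, and $\tilde f=0$ elsewhere. Then $\tilde f$ is Borel and equals $f$ on $E$.

\textbf{Step 3.} \emph{The inequality.} Let $\gamma\in TC^+$. We may assume that $\sint\gamma\tilde g<\infty$. Since $L>0$, either $\lambda(K)>0$ or $T\ne\emptyset$. In both cases \eqref{eq:arc} gives $s\in K$ with $c(s)\in F$. By Lemma \ref{lem:bounded},
\[
 |f_k(\gamma(i))-f_k(c(s))|\le\sint\gamma g_k\le2\sint\gamma\tilde g,\qquad i=0,1.
\]
The sequence $f_k(c(s))$ is eventually constant, so the sequences $f_k(\gamma(0))$ and $f_k(\gamma(1))$ are bounded. By \eqref{eq:sym}, both $\gamma(t^-)$ and $\gamma(t)$ lie in $F$ for $\mu_\gamma$-almost every $t$. Dominated convergence therefore gives $\sint\gamma g_k\to\sint\gamma\tilde g$. Using Lemma \ref{lem:bounded} once more, we conclude that
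\[
 |\tilde f(\gamma(1))-\tilde f(\gamma(0))|\le\limsup_{k\to\infty}|f_k(\gamma(1))-f_k(\gamma(0))|\le\sint\gamma\tilde g.\qedhere
\]
\end{proof}

Taking $E=X$ and recalling \eqref{eq:jump}, we obtain an exact description of the finite upper $S$-gradients.

\begin{corollary}
A Borel function $g\colon X\to[0,\infty)$ is an upper $S$-gradient of $f\colon X\to\R$ if and only if \eqref{eq:pair} holds for all $x,y\in X$.
\end{corollary}

\section{Haj{\l}asz--Sobolev spaces vs Newtonian spaces}\label{sec:newton}

In this section $\m$ is an arbitrary Borel measure on $X$.

\begin{proposition}\label{prop:rep}
Let $h\in L^p(\m)$ be a Haj{\l}asz gradient of $f$. Then there is a Borel function $\tilde f\colon X\to\R$, equal to $f$ almost everywhere, with an upper $S$-gradient $\tilde g$ such that $\tilde g\le2h$ almost everywhere.
\end{proposition}

\begin{proof}
Apply Theorem \ref{thm:pointwise} to $g=2h$ and to a set $E$ of full measure on which $h$ is finite and \eqref{eq:hajlasz} holds.
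\end{proof}

We must also show that the choice of a representative does not affect $\E_N$. The next lemma is proved in \cite[Subsection 5.1]{GK} under the assumption that $w$ is Borel or $\m$ is Borel regular. Neither is needed.

\begin{lemma}\label{lem:null}
Let $w\colon X\to\R$ be measurable and vanish almost everywhere. If $\E_N(w)<\infty$, then $0$ is a $p$-weak upper $S$-gradient of $w$.
\end{lemma}

\begin{proof}
Take a $p$-weak upper $S$-gradient of $w$ in $L^p(\m)$ and add to it the function $\rho$ associated with its exceptional family. We obtain an upper $S$-gradient $g\in L^p(\m)$ of $w$. By \eqref{eq:jump}, $w$ is $k$-Lipschitz on the Borel set $\{g\le k\}$. Hence $\{g\le k,\ w\ne0\}$ is Borel for every $k$, and so is the null set
\[
 Z=\{g=\infty\}\cup\{w\ne0\}.
\]
Let $\sigma=g+\infty\cdot\one_Z$. This is a Borel function with $\|\sigma\|_p<\infty$. It suffices to show that $w(\gamma(0))=w(\gamma(1))=0$ whenever $\gamma\in TC^+$ and $\sint\gamma\sigma<\infty$. By reversal, we only need to consider $\gamma(0)$.

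Let $a=\inf\{t:V_\gamma(t)>0\}$. Then $\gamma(a^-)=\gamma(0)$, and $a<1$ because $V_\gamma$ is left-continuous at $1$. If $\mu_\gamma(\{a\})>0$, then \eqref{eq:sym} shows that $\sigma(\gamma(0))<\infty$, so $w(\gamma(0))=0$.

Otherwise $\mu_\gamma([0,a])=0$, while $\mu_\gamma((a,t))>0$ for all $t\in(a,1]$. By \eqref{eq:sym} there are $t_n\in(a,1)$ with $t_n\downarrow a$ and $\gamma(t_n)\notin Z$. The stopped curve $t\mapsto\gamma(\min\{t,t_n\})$ belongs to $TC^+$, and its measure is the restriction of $\mu_\gamma$ to $[0,t_n]$. Therefore
\[
 |w(\gamma(0))|=|w(\gamma(t_n))-w(\gamma(0))|\le\int_{[0,t_n]}\frac{g(\gamma(t^-))+g(\gamma(t))}2\dd\mu_\gamma(t).
\]
The right-hand side tends to $0$ by dominated convergence.
\end{proof}

\begin{theorem}\label{thm:newton}
Let $f\colon X\to\R$ be measurable.
\begin{itemize}
\item[(a)] If $\E_N(f)<\infty$, then $\E_N(f)=2\E_M(f)$.
\item[(b)] If $f$ is Borel, then $\E_{\widehat N}(f)=\E_N(f)$.
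\end{itemize}
\end{theorem}

The inequality $2\E_M\le\E_N$ and part (b) are proved in \cite{GK} for $p\in[1,\infty)$. We include the short arguments in order to cover all $p$.

\begin{proof}
(a) Let $g$ be a $p$-weak upper $S$-gradient of $f$, and let $\rho$ be associated with its exceptional family. If $x\ne y$ belong to the set $\{\rho<\infty\}$, which has full measure, then $\sint{\gamma_x^y}\rho<\infty$. Thus $\gamma_x^y$ is not exceptional and \eqref{eq:pair} holds. So $g/2$ is a Haj{\l}asz gradient of $f$, and $2\E_M(f)\le\E_N(f)$.

Conversely, let $h\in L^p(\m)$ be a Haj{\l}asz gradient of $f$, and take $\tilde f$ and $\tilde g$ from Proposition \ref{prop:rep}. Lemma \ref{lem:null} applies to $w=f-\tilde f$. It follows that $\tilde g$ is a $p$-weak upper $S$-gradient of $f=\tilde f+w$. Hence $\E_N(f)\le2\|h\|_p$.

(b) Testing \eqref{eq:plan} with Dirac measures shows that a generalized $p$-weak upper $S$-gradient is a $p$-weak one. Conversely, let $g$ and $\rho$ be as at the beginning of (a). If a test measure $\mu$ satisfies $\int\sint\gamma\rho\dd\mu<\infty$, then \eqref{eq:ug} holds $\mu$-almost everywhere, and \eqref{eq:plan} follows by integration. The remaining test measures form a $p$-negligible family.
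\end{proof}

\section{Haj{\l}asz--Sobolev spaces vs Ambrosio--Gigli--Savar\'e-like spaces}\label{sec:AGS}

One inequality holds for every Borel measure.

\begin{proposition}\label{prop:MG}
If $f\colon X\to\R$ is Borel, then $\E_G(f)\le2\E_M(f)$.
\end{proposition}

\begin{proof}
Let $h\in L^p(\m)$ be a Haj{\l}asz gradient of $f$, and take $\tilde f$ and $\tilde g$ from Proposition \ref{prop:rep}. The set $\{f\ne\tilde f\}$ is Borel and null. Hence, if $\mu$ is $\m$-admissible, both endpoints of $\mu$-almost every curve lie outside it. So $\tilde g$ is an $\m$-upper $S$-gradient of $f$.
\end{proof}

For the converse, admissible measures must be able to reach every set of positive measure.

\begin{definition}[Testable measure]\label{def:testable}
We call $\m$ \emph{testable} if for every Borel set $A$ with $\m(A)>0$ there are a separable Borel set $S\subseteq A$, a Borel probability measure $\nu$ on $X$ and a constant $C$ such that $\nu(S)=1$ and $\nu\le C\m$ on Borel sets.
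\end{definition}

\begin{remark}\label{rem:testable}
Consider the following property of $X$:
\begin{equation}\tag{S}
 \text{every finite Borel measure on $X$ is concentrated on a closed separable set.}
\end{equation}
It is trivial for separable spaces. By a theorem of Marczewski and Sikorski \cite{MS} (see also \cite[Theorem 3.13]{Pe}), it holds whenever no real-valued measurable cardinal is less than or equal to the density of $X$.

Under (S), every $\sigma$-finite measure is testable, and so is every semifinite one. Indeed, choose a measurable set $A'\subseteq A$ with $0<\m(A')<\infty$ and put $\nu(B)=\m(B\cap A')/\m(A')$. In particular, a measure that is positive and finite on all balls is testable, since $X$ is then separable. This covers doubling measures. Radon measures and the counting measure are testable on every metric space.
\end{remark}

\begin{theorem}\label{thm:GM}
Let $\m$ be testable and let $f\colon X\to\R$ be Borel. If $g$ is an $\m$-upper $S$-gradient of $f$, then $g/2$ is a Haj{\l}asz gradient of $f$.
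\end{theorem}

\begin{proof}
\textbf{Step 1.} \emph{The exceptional set.} Let $\mathcal Q$ be a countable base of the topology of $\R^2$. For $Q\in\mathcal Q$ put
\[
 X_Q=\{x\in X:g(x)<\infty,\ (f(x),g(x))\in Q\},
\]
and let $O_Q$ be the union of all open sets $O\subseteq X$ with $\m(O\cap X_Q)=0$. By the Lindel\"of property, every separable Borel subset of $O_Q\cap X_Q$ is null. Since $\m$ is testable, the Borel set $O_Q\cap X_Q$ is itself null. Hence so is $Z=\bigcup_{Q\in\mathcal Q}(O_Q\cap X_Q)$.

Let $x\notin Z$, $g(x)<\infty$ and $r>0$. The Borel set
\[
 A(x,r)=\{z\in B(x,r):|f(z)-f(x)|<r,\ |g(z)-g(x)|<r\}
\]
contains $B(x,r)\cap X_Q$ for some $Q$ with $x\in X_Q$. As $x\notin O_Q$, we have $\m(A(x,r))>0$.

\textbf{Step 2.} \emph{The inequality.} Let $x,y\notin Z$ be distinct. We prove \eqref{eq:pair}, and we may assume that $g(x)$ and $g(y)$ are finite. Fix $0<r<d(x,y)/2$. Definition \ref{def:testable} gives probability measures $\nu_x,\nu_y\le C\m$, concentrated on separable Borel sets $S_x\subseteq A(x,r)$ and $S_y\subseteq A(y,r)$. By separability, $\nu_x\otimes\nu_y$ is a Borel measure on $S_x\times S_y$. Let $\mu$ be its image under the continuous map $(x',y')\mapsto\gamma_{x'}^{y'}$.

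The measure $(e_t)_\#\mu$ equals $\nu_x$ or $\nu_y$ for every $t$, and $0<V\le d(x,y)+2r$ holds $\mu$-almost everywhere. Thus $\mu$ is $\m$-admissible. Now \eqref{eq:plan} and \eqref{eq:jump} give
\[
 |f(x)-f(y)|-2r\le\Big(\frac{g(x)+g(y)}2+r\Big)\big(d(x,y)+2r\big).
\]
It remains to let $r\to0$.
\end{proof}

The assumption in Theorem \ref{thm:GM} is the right one.

\begin{proposition}\label{prop:necessary}
Suppose that $X$ satisfies \textup{(S)} and that $\m$ is not testable. Then, for $p=\infty$, there is a bounded Borel function $f$ with $\E_G(f)=0<\E_M(f)$.
\end{proposition}

\begin{proof}
Let $A$ be a Borel set of positive measure for which Definition \ref{def:testable} fails. By (S), no Borel probability measure concentrated on $A$ is dominated by a multiple of $\m$. This has two consequences.

First, $(e_t)_\#\mu(A)=0$ for all $t$ and all $\m$-admissible $\mu$, for otherwise we could normalize the restriction of $(e_t)_\#\mu$ to $A$.

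Second, $A$ splits into two Borel sets $A_0,A_1$ of positive measure. If it did not, we could put $\nu(B)=1$ when $\m(A\cap B)>0$ and $\nu(B)=0$ otherwise. This would be a Borel probability measure concentrated on $A$, with $\nu\le\max\{1,\m(A)^{-1}\}\,\m$.

Let $f=\one_{A_1}$. By the first observation, $0$ is an $\m$-upper $S$-gradient of $f$. Some ball, of radius $R$ say, meets both $A_0$ and $A_1$ in sets of positive measure. Hence $1\le4R\|h\|_\infty$ for every Haj{\l}asz gradient $h$ of $f$.
\end{proof}

Without testability the two spaces may differ as sets for every $p$, even on a compact subset of the line.

\begin{example}\label{ex:meagre}
Let $x_n=2^{-n^2}$ and $X=[-1,0]\cup\{x_n:n\in\N\}$. Define a measure on the Borel sets by $\m(\{x_n\})=2^{-n}$ and, for $B\subseteq[-1,0]$, by $\m(B)=0$ if $B$ is meagre in $[-1,0]$ and $\m(B)=\infty$ otherwise. Let $f=\one_{X\setminus[-1,0]}$, which belongs to $L^p(\m)$.

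Every finite Borel measure on $[-1,0]$ is concentrated on a meagre Borel set. Hence $(e_t)_\#\mu([-1,0])=0$ for every $\m$-admissible $\mu$, and $\E_G(f)=0$. On the other hand, suppose that $h\in L^p(\m)$ is a Haj{\l}asz gradient of $f$. Then $h$ is bounded by a constant $C$ on a comeagre subset of $[-1,0]$. Letting $y\to0$ in \eqref{eq:hajlasz} along non-exceptional points of this set, we get $h(x_n)\ge2^{n^2}-C$ for all $n$. This contradicts $h\in L^p(\m)$. So $f\in G^{1,p}(X)\setminus M^{1,p}(X)$.
\end{example}

\section{Non-separable spaces}\label{sec:nonsep}

By Remark \ref{rem:testable}, a $\sigma$-finite counterexample can exist only if there is a real-valued measurable cardinal. We construct one under the hypothesis (H) below. For ultrapowers and normal ultrafilters we refer to \cite{Je}; ultrapowers are identified with their transitive collapses, and $\mathsf V$ denotes the universe of sets.

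Recall that Jensen's principle $\square_\alpha$ asserts the existence of closed unbounded sets $C_\xi\subseteq\xi$, indexed by the limit ordinals $\xi<\alpha^+$, such that $C_\xi$ has order type at most $\alpha$ and $C_\zeta=C_\xi\cap\zeta$ whenever $\zeta<\xi$ is a limit point of $C_\xi$.

\begin{itemize}
\item[(H)] The generalized continuum hypothesis (GCH) holds, and $\square_\alpha$ holds for every uncountable cardinal $\alpha$. There is an elementary embedding $j\colon\mathsf V\to\mathsf M$ into a transitive class, with critical point $\kappa$ and $\mathsf V_{\kappa+2}\subseteq\mathsf M$.
\end{itemize}

This hypothesis is consistent relative to a strong cardinal, since it holds in the canonical extender model with one strong cardinal (see \cite{Ze} for such models). Indeed, extender models satisfy GCH, and by the theorem of Schimmerling and Zeman \cite{SZ} they satisfy $\square_\alpha$ unless $\alpha$ is subcompact. The model in question has no subcompact cardinals.

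\begin{theorem}\label{thm:nonsep}
Assume \textup{(H)}. There are a complete metric space $X$, a Borel regular probability measure $\m$ on $X$ and a function $f$ such that $f\in G^{1,p}(X)\setminus M^{1,p}(X)$ for every $p\in(0,\infty]$.
\end{theorem}

The idea is to find two $\{0,1\}$-valued measures that have the same image under a map $\alpha$ but cannot be coupled along the fibres of $\alpha$. We then make the fibres very small. The Haj{\l}asz inequality detects them, whereas admissible measures do not.

For a measurable cardinal $\theta$, let $I_\theta$ be the set of all normal ultrafilters on cardinals smaller than $\theta$. For $u\in I_\theta$ let $\alpha(u)$ be the cardinal on which $u$ lives. The following objects are Mitchell's $\mu$-measures \cite{Mi}.

\begin{definition}[Lift]
A \emph{lift} of a normal ultrafilter $D$ on $\theta$ is a $\theta$-complete ultrafilter $U$ on $I_\theta$ such that:
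\begin{itemize}
\item[(L1)] $\{u:\alpha(u)\in A\text{ and }A\cap\alpha(u)\in u\}\in U$ for every $A\in D$;
\item[(L2)] every $\Phi\colon I_\theta\to\theta$ with $\Phi(u)<\alpha(u)$ for all $u$ is constant on a set in $U$.
\end{itemize}
\end{definition}

By (L1), the image of $U$ under $\alpha$ is $D$. Let $j_U\colon\mathsf V\to\mathsf M_U$ be the ultrapower embedding. The two conditions give $[\alpha]_U=\theta$. Since $j_U(A)\cap\theta=A$ for $A\subseteq\theta$, (L1) then gives $[\mathrm{id}]_U=D$. Also, $j_U(\theta)>\theta$ and $\mathsf V_{\theta+1}\subseteq\mathsf M_U$. The statement that $U$ is a lift of $D$ quantifies only over objects coded in $\mathsf V_{\theta+1}$. It is therefore absolute for inner models that contain $U$ and $D$ and include $\mathsf V_{\theta+1}$.

For the rest of the section we assume (H) and put
\[
 I=I_\kappa,\qquad D=\{A\subseteq\kappa:\kappa\in j(A)\},\qquad P=\{u\in I:u\text{ has a lift}\}.
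\]
Here $D$ is a normal ultrafilter on $\kappa$. The first lemma is the minimality argument familiar from the theory of the Mitchell order.

\begin{lemma}\label{lem:twolifts}
There are lifts $U_0,U_1$ of $D$ with $P\notin U_0$ and $P\in U_1$.
\end{lemma}

\begin{proof}
Since $D\in\mathsf V_{\kappa+2}\subseteq\mathsf M$, we have $D\in j(I)$. Thus
\[
 U_1=\{S\subseteq I:D\in j(S)\}
\]
is a $\kappa$-complete ultrafilter. It satisfies (L1) because $\kappa\in j(A)$ and $j(A)\cap\kappa=A$ for $A\in D$. It satisfies (L2) because $j(\Phi)(D)$ is an ordinal below $\kappa$ and so is fixed by $j$. Moreover, $U_1\in\mathsf V_{\kappa+2}\subseteq\mathsf M$, so $D$ has a lift in $\mathsf M$. This means that $D\in j(P)$, that is, $P\in U_1$.

Let $U_0$ be a lift of $D$ for which the ordinal $j_{U_0}(\kappa)$ is least. Suppose that $P\in U_0$. By {\L}o\'s's theorem, $D=[\mathrm{id}]_{U_0}$ has a lift $U'$ in $\mathsf M_{U_0}$, and by absoluteness $U'$ is a lift of $D$. The model $\mathsf M_{U_0}$ contains all functions from $I$ to $\kappa$. Hence it computes $j_{U'}(\kappa)$ correctly, and in it this ordinal has cardinality at most $2^\kappa$. But $j_{U_0}(\kappa)$ is inaccessible in $\mathsf M_{U_0}$ and larger than $\kappa$. So $j_{U'}(\kappa)<j_{U_0}(\kappa)$, a contradiction.
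\end{proof}

The second lemma says that distinct lifts have no countably complete amalgamation over $D$; see \cite{Go} for amalgamations of ultrafilters. Step 1 of its proof is the standard threading argument for square sequences.

\begin{lemma}\label{lem:rigid}
Let $W$ be a countably complete ultrafilter on $\{(u,v)\in I^2:\alpha(u)=\alpha(v)\}$ whose images under both coordinate projections are lifts of $D$. Then $\{(u,v):u=v\}\in W$.
\end{lemma}

\begin{proof}
Let $i\colon\mathsf V\to\mathsf N$ be the ultrapower by $W$, and write $[\mathrm{id}]_W=(u^*,v^*)$. In $\mathsf N$, both $u^*$ and $v^*$ are normal ultrafilters on one cardinal $\beta$. We have to show that $u^*=v^*$.

For $A\subseteq\kappa$ we have $\beta\in i(A)$ if and only if $A\in D$. Hence $k([\Phi]_D)=i(\Phi)(\beta)$ defines an elementary embedding $k\colon\mathsf M_D\to\mathsf N$. By normality, $\kappa=[\mathrm{id}]_D$ and $A=[\xi\mapsto A\cap\xi]_D$. So $k(\kappa)=\beta$ and $k(A)=i(A)\cap\beta$. Now (L1) yields
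\begin{equation}\label{eq:both}
 k(A)\in u^*\cap v^*\qquad\text{for all }A\in D.
\end{equation}
The model $\mathsf M_D$ contains all subsets of $\kappa$, computes $\kappa^+$ correctly, and is closed under countable sequences. By elementarity it satisfies GCH and $\square_\kappa$.

\textbf{Step 1.} \emph{We have $k(\kappa^+)=\sup_{\xi<\kappa^+}k(\xi)$.} Suppose that the supremum $\delta$ is smaller than $k(\kappa^+)$. Let $\vec C=(C_\xi)$ be a $\square_\kappa$-sequence in $\mathsf M_D$. Then $C=k(\vec C)_\delta$ is closed and unbounded in $\delta$. Let $Y$ be the set of limit ordinals $\xi<\kappa^+$ for which $k(\xi)$ is a limit point of $C$.

The set $Y$ is unbounded in $\kappa^+$. Indeed, given $\xi_0<\kappa^+$, choose recursively $c_n\in C$ and $\xi_{n+1}<\kappa^+$ with $k(\xi_n)<c_n<k(\xi_{n+1})$, and let $\xi=\sup_n\xi_n$. The sequence $(\xi_n)_n$ belongs to $\mathsf M_D$, so $k(\xi)=\sup_nk(\xi_n)=\sup_nc_n$. Thus $\xi\in Y$.

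For $\xi\in Y$, coherence gives $k(C_\xi)=C\cap k(\xi)$. If $\xi<\eta$ belong to $Y$, then $k(C_\xi)$ is a proper initial segment of $k(C_\eta)$, and so $C_\xi$ is a proper initial segment of $C_\eta$. The sets $C_\xi$, $\xi\in Y$, therefore have $\kappa^+$ different order types. This is impossible, because these order types are at most $\kappa$.

\textbf{Step 2.} \emph{We have $u^*=v^*$.} Let $(A_\xi)_{\xi<\kappa^+}\in\mathsf M_D$ enumerate the subsets of $\kappa$, and let $B\in\mathsf N$ be a subset of $\beta$. Then $B$ occurs in the image of this enumeration under $k$. By Step 1 there is $\xi<\kappa^+$ such that $B\in k(\mathcal A)$, where $\mathcal A=\{A_\zeta:\zeta<\xi\}$.

The family $\mathcal A$ has at most $\kappa$ members. For each member take whichever of that set and its complement lies in $D$, and form a diagonal intersection $A\in D$ of the chosen sets. For every $A'\in\mathcal A$, one of the sets $A\setminus A'$ and $A\cap A'$ is bounded in $\kappa$. By elementarity, one of the sets $k(A)\setminus B$ and $k(A)\cap B$ is bounded in $\beta$. In view of \eqref{eq:both}, in the first case $B$ belongs to both $u^*$ and $v^*$, and in the second case to neither.
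\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonsep}]
Let $X=I\times\N$. For distinct points put
\[
 d\big((u,n),(v,l)\big)=
 \begin{cases}
 2^{-n^2}&\text{if }n=l\text{ and }\alpha(u)=\alpha(v),\\
 1&\text{otherwise.}
 \end{cases}
\]
This is an ultrametric in which every Cauchy sequence is eventually constant. So $X$ is complete and discrete, and all subsets of $X$ and of $X^2$ are Borel. Regard the ultrafilters of Lemma \ref{lem:twolifts} as $\{0,1\}$-valued measures, and define
\[
 \m(A)=\sum_{n\in\N}2^{-n-1}\big(U_0(A_n)+U_1(A_n)\big),\qquad A_n=\{u:(u,n)\in A\}.
\]
This is a Borel regular probability measure. Let $f=\one_{P\times\N}$.

\textbf{Step 1.} \emph{We have $f\notin M^{1,p}(X)$.} Let $h$ be a Haj{\l}asz gradient of $f$, and fix $n\in\N$. By countable completeness, $h(\cdot,n)$ is equal to a constant $h_i$ on some set $S_i\in U_i$, for $i=0,1$. We may assume that $S_0\subseteq I\setminus P$, that $S_1\subseteq P$, and that the sets $S_i\times\{n\}$ avoid the exceptional set of \eqref{eq:hajlasz}.

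Both $\alpha(S_0)$ and $\alpha(S_1)$ belong to $D$. Hence there are $u\in S_0$ and $v\in S_1$ with $\alpha(u)=\alpha(v)$, and \eqref{eq:hajlasz} gives $h_0+h_1\ge2^{n^2}$. Thus $h\ge2^{n^2-1}$ on a set of measure at least $2^{-n-1}$. As $n$ is arbitrary, $h\notin L^p(\m)$.

\textbf{Step 2.} \emph{We have $f\in G^{1,p}(X)$.} Let $\mu$ be $\m$-admissible. By (F3), $\pi=(e_0,e_1)_\#\mu$ is a measure on all subsets of $X^2$. We claim that
\begin{equation}\label{eq:invisible}
 \pi\big(\{(x,y):f(x)\ne f(y),\ d(x,y)<1\}\big)=0.
\end{equation}
Suppose not. After exchanging the coordinates if necessary, for some $n$ the set
\[
 R=\{((u,n),(v,n)):u\notin P,\ v\in P,\ \alpha(u)=\alpha(v)\}
\]
has positive measure.

The restriction of $\pi$ to $R$ has an atom. Otherwise repeated bisection would give a map from $R$ to $\{0,1\}^\N$ with null fibres. By the continuum hypothesis, the image measure would be a non-zero finite measure on all subsets of a set of cardinality $\aleph_1$ that vanishes on points. This is impossible by Ulam's theorem \cite{Ul}.

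The sets that contain the atom up to a $\pi$-null set form a countably complete ultrafilter. We regard it as an ultrafilter $W$ on pairs $(u,v)$ with $\alpha(u)=\alpha(v)$. If $S\in U_0$, then $(I\setminus(P\cup S))\times\{n\}$ is $\m$-null, and hence null for both marginals of $\pi$. So the first projection of $W$ is $U_0$. In the same way the second projection is $U_1$. Lemma \ref{lem:rigid} now contradicts the fact that $u\ne v$ on $R$, and \eqref{eq:invisible} is proved.

Consequently, for $\mu$-almost every $\gamma$,
\[
 |f(\gamma(1))-f(\gamma(0))|\le d(\gamma(0),\gamma(1))\le V(\gamma)=\sint\gamma1.
\]
So the constant $1$ is an $\m$-upper $S$-gradient of $f$, and it belongs to $L^p(\m)$.
\end{proof}

We do not know whether the consistency of such an example follows already from that of a measurable cardinal.

\section{Comparison of spaces}\label{sec:comparison}

We equip $M^{1,p}(X)$ with the (quasi-)norm $\|f\|_p+2\E_M(f)$, which is the usual one for the metric $d/2$. The symbol $\equiv$ means that passing from a function to its class modulo null sets induces a linear isometry onto $M^{1,p}(X)$.

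\begin{theorem}\label{thm:main}
Let $(X,d)$ be a metric space and let $\m$ be a Borel measure on $X$.
\begin{enumerate}
\item For every $p\in(0,\infty]$,
\[
 \Nhat(X)\equiv\NTC(X)\equiv M^{1,p}(X)\hookrightarrow G^{1,p}(X),
\]
where the last map is injective and does not increase the norm.
\item If $\m$ is testable, in particular if $X$ is separable and $\m$ is $\sigma$-finite, then for every $p\in(0,\infty]$
\[
 \Nhat(X)\equiv\NTC(X)\equiv M^{1,p}(X)\equiv G^{1,p}(X).
\]
\item If $X$ satisfies \textup{(S)}, in particular if $X$ is separable, then $G^{1,p}(X)\equiv M^{1,p}(X)$ holds for all $p\in(0,\infty]$ if and only if $\m$ is testable.
\end{enumerate}
Moreover, fix $p\in(0,\infty]$ and consider the assertion that $G^{1,p}(X)=M^{1,p}(X)$ for every $\sigma$-finite Borel regular measure on every metric space. It is true if there is no real-valued measurable cardinal, and false under \textup{(H)}. Hence it is independent of ZFC, provided that the existence of a strong cardinal is consistent.
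\end{theorem}

\begin{proof}
(1) By Theorem \ref{thm:newton}, the natural maps from the two Newtonian spaces to $M^{1,p}(X)$ preserve the norm, and so they are injective. By Proposition \ref{prop:rep}, each element of $M^{1,p}(X)$ has a Borel representative with an upper $S$-gradient in $L^p(\m)$. Hence both maps are onto.

By Proposition \ref{prop:MG}, any Borel representative belongs to $G^{1,p}(X)$, with no increase of the norm. The same proposition shows that two Borel representatives define the same element of $G^{1,p}(X)$. The resulting map is injective because the norm of $G^{1,p}(X)$ dominates $\|\cdot\|_p$.

(2) Theorem \ref{thm:GM} and Proposition \ref{prop:MG} give $\E_G(f)=2\E_M(f)$ for every Borel function $f$. The particular case follows from Remark \ref{rem:testable}.

(3) This follows from (2) and Proposition \ref{prop:necessary}.

Finally, suppose that there is no real-valued measurable cardinal, as is the case in G\"odel's constructible universe. Then every $\sigma$-finite Borel measure is testable by Remark \ref{rem:testable}, and (2) applies. Under (H), Theorem \ref{thm:nonsep} provides a counterexample.
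\end{proof}

\end{document}
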